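# The Accuracy Threshold of Sparse Matrix Factorization With Fixed Support

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximating an $m\times n$ matrix by a product of two factors with prescribed supports is known to be NP-hard at accuracy $2^{-12}(mn)^{-7}$, for entries in $[0,1]$. It was left open whether some coarser accuracy makes the problem easy. We show that it remains NP-hard at accuracy $(1-\epsilon)mn$ for every $\epsilon>0$, even when the matrix is binary and admits an exact factorization. This is optimal, since the zero factors have accuracy $mn$. We also determine the threshold for the relative error. For an exactly factorizable $n\times n$ matrix, fitting a single row gives relative squared error at most $1-1/n$, whereas reaching $1-n^{-1+\epsilon}$ is NP-hard, already for the identity matrix. The reductions are deterministic, and no bound on the factors is assumed.

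## 1. Introduction

Many fast linear transforms and compressed neural network layers are products of sparse matrices whose sparsity patterns are chosen in advance. Fitting two such factors to a matrix $A\in\mathbb R^{m\times n}$ is the *fixed support matrix factorization* problem of Le, Riccietti and Gribonval [12]:

$$
\underset{X\in\mathbb R^{m\times r},\;Y\in\mathbb R^{n\times r}}{\text{Minimize}}\ \ L(X,Y)=\|A-XY^\top\|^2\quad\text{subject to}\quad \operatorname{supp}(X)\subseteq I,\ \ \operatorname{supp}(Y)\subseteq J. \tag{FSMF}
$$

We write $L^\star$ for the infimum, which need not be attained. A feasible pair has *accuracy* $\gamma$ if $L(X,Y)\le L^\star+\gamma$.

For $A\in[0,1]^{m\times n}$, reaching accuracy $2^{-12}(mn)^{-7}$ is NP-hard [12, Theorem 2.4]. That bound is inherited from the result of Gillis and Glineur on rank-one approximation with missing data [10]. It is far below the errors tolerated in applications, and the authors of [12] ask whether the general problem becomes easy beyond some threshold.

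Other work has not settled this question, to our knowledge. It goes in three directions.

- **Algorithms for structured instances.** Error guarantees are available for butterfly supports [13]. For structured patterns of missing entries, additive guarantees are available if the rank may be increased [15].
- **Hardness of matrix completion.** Exact completion is NP-hard in rank three [16]. Hardness with slack in both the rank and the error was studied by Hardt, Meka, Raghavendra and Weitz [11], and strengthened by Chawin and Haviv [2] and by Fei, Minzer and Wang [5]. These approximate results require the completion to be bounded or positive semidefinite. In (FSMF), huge rank-one terms may cancel each other, and this is the main obstacle we face.
- **Hardness of weighted approximation.** A multiplicative error close to one is ruled out in [18], under an average-case hypothesis.

Our contributions are the following.

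1) We prove that (FSMF) is NP-hard at accuracy $(1-\epsilon)mn$, even when $A$ is binary and has an exact factorization (Theorem 2.1, part 1). The constant $1$ is optimal.

2) We prove that, under the same promise, the fraction of $\|A\|^2$ that can be explained in polynomial time is $n^{-1+o(1)}$ in the worst case, unless P = NP (Theorem 2.1, part 2, and Proposition 2.2).

Section 2 states the results. Section 3 treats the relative error, which is the shorter argument, and Section 4 treats the absolute error. One probabilistic lemma is proved in Appendix A.

### 1.1. Notations

We let $[n]=\{1,\dots,n\}$. The Frobenius norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and the operator norm is $\|\cdot\|_{\rm op}$. The all-ones matrix is $\mathbf 1$, the identity is $\mathbf I_n$, and $\odot$ is the entrywise product. A set $F$ of entries is identified with its indicator matrix, and $\bar F$ is its complement. A vector indexed by a subset is extended by zero, and $\operatorname{sum}(x)$ is the sum of its coordinates. The independence and chromatic numbers of a graph are $\alpha(G)$ and $\chi(G)$.

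## 2. Matrix factorization with fixed support is NP-hard to approximate

Call an instance *exact* if $A=XY^\top$ for some feasible pair of integer matrices.

**Theorem 2.1 (Main theorem).** *Fix $\epsilon\in(0,1)$.*

1) *Given $A\in\{0,1\}^{n\times n}$ and supports $I,J$, it is NP-hard to distinguish exact instances from instances with*
$$L^\star\ge(1-\epsilon)\,n^2 .$$

2) *Given supports $I,J$, with $A=\mathbf I_n$, it is NP-hard to distinguish exact instances from instances with*
$$L^\star\ge n-n^{\epsilon}=(1-n^{-1+\epsilon})\,\|A\|^2 .$$

Apply the theorem with $\epsilon/2$. Unless P = NP, no polynomial algorithm then reaches accuracy $(1-\epsilon)mn$ for $A\in[0,1]^{m\times n}$, even on exact instances. Likewise, none reaches accuracy $(1-n^{-1+\epsilon})\|A\|^2$ on exact square instances.

The first bound is optimal because $L(0,0)\le mn$. The exponent in the second is optimal by the next observation.

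**Proposition 2.2.** *For every instance, one can compute in polynomial time a feasible pair with*
$$\|A\|^2-L(X,Y)\ \ge\ \frac{\|A\|^2-L^\star}{\min(m,n)} .$$

*Proof.* By symmetry, assume $m\le n$. Let $\mathcal S$ be the set of entries $(i,j)$ for which some $k$ satisfies $(i,k)\in I$ and $(j,k)\in J$. Every feasible product vanishes outside $\mathcal S$, so $\|A\|^2-L^\star\le\|A\odot\mathcal S\|^2$.

Let $i$ be the row of $A\odot\mathcal S$ of largest norm. Set $X_{ik}=1$ for all $(i,k)\in I$. For each $j$ with $(i,j)\in\mathcal S$, choose one suitable $k$ and set $Y_{jk}=A_{ij}$. Set all other coefficients to zero. The product reproduces row $i$ of $A\odot\mathcal S$ and vanishes elsewhere, so it gains at least $\|A\odot\mathcal S\|^2/m$. ∎

Both reductions use the following device, which is the idea of [12, Lemma 2.3].

**Lemma 2.3 (Masking).** *Given $(A,I,J)$ and a set $F$ of entries, one can append $n$ columns to $I$ and $J$ so that the new infimum is the infimum of $\|(A-XY^\top)\odot\bar F\|^2$ over the old feasible pairs. If $A$ is an integer matrix and some old feasible integer pair agrees with $A$ outside $F$, then the new instance is exact.*

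*Proof.* Give the $j$th new column the support $\{i:(i,j)\in F\}$ in $I$ and the support $\{j\}$ in $J$. The new rank-one terms vanish outside $F$. When the new coefficients of $Y$ equal one, these terms can produce any matrix supported in $F$. ∎

We start from two known hard problems. The first gap is the one established by the reduction of Feige and Kilian, which Zuckerman derandomized.

**Theorem 2.4 (Coloring versus independence [8, 21]).** *For every $\delta>0$, it is NP-hard to distinguish $n$-vertex graphs with $\chi(G)\le n^\delta$ from those with $\alpha(G)\le n^\delta$.*

**Theorem 2.5 (Label Cover with bounded degree [1, 17, 6]).** *For every $\delta>0$ there are integers $t,d_0$ for which the following problem is NP-hard. The input is a bipartite graph of maximum degree at most $d_0$, with edge set $\mathcal E$, and maps $\pi_e:\mathbb Z_t\to\mathbb Z_t$ for $e\in\mathcal E$. A labeling of the vertices by $\mathbb Z_t$ satisfies $e$ if $\pi_e$ sends the label of its left end to the label of its right end. One must distinguish the case where some labeling satisfies every edge from the case where none satisfies more than $\delta|\mathcal E|$ edges.*

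## 3. Hard instances for the relative error

As in [16], we encode a graph by ones on the diagonal and zeros on the edges, and we mask the other entries. Rank-one approximation errors have been tied to cliques before [10, 20]. Here the link is the Motzkin–Straus inequality [14]: for every graph $G=(V,E)$ and every $z\in\mathbb R_+^V$,
$$
\sum_{u}z_u^2+2\sum_{uv\in E}z_uz_v\ \ge\ \frac1{\alpha(G)}\Big(\sum_u z_u\Big)^2. \tag{3.1}
$$
An exact factorization needs many rank-one terms. We limit their cancellations by letting any two rows share only a bounded number of them.

### 3.1. The construction

Fix an integer $\mu\ge2/\epsilon$ and $\delta>0$ with $\delta(\mu^3+\mu+3)\le\epsilon/4$. Let $G=(V,E)$ be an instance of Theorem 2.4 on $n$ vertices, and put $t=\lceil n^\delta\rceil$. We may assume that $n$ is large, so that $t\ge\mu$. Choose a prime $q\in[n^{1/\mu},4n^{1/\mu}]$. Then $q\ge t$ and $q^\mu\ge n$.

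Assign to the vertices distinct polynomials $f_u$ over $\mathbb F_q$ of degree less than $\mu$. The *colors* are the $tq$ elements of $\{0,\dots,t-1\}\times\mathbb F_q$. The *list* of $u$ is
$$\mathcal L_u=\{(i,f_u(i)):0\le i<t\}.$$
Any set of $\mu$ colors lies in at most one list.

Take $A=\mathbf I_n$ and $I=J=\{(u,k):k\in\mathcal L_u\}$. Using Lemma 2.3, mask the entries $(u,v)$ with $u\ne v$ and $uv\notin E$.

### 3.2. Controlling cancellations

Put
$$\theta=\frac1{\mu!\,t},\qquad \eta=\frac{\theta^2}{\mu^2},\qquad b=t(t+1)^{\mu^2},\qquad \Sigma=tq\,(2^\mu b)^\mu .$$
The next proof uses sunflowers, in the spirit of the delta-system method [3, 9].

**Lemma 3.1.** *Assume $\alpha(G)\le t$. Let $(X,Y)$ be feasible for $(I,J)$ and let $M=XY^\top$. Let $S\subseteq V$ satisfy $M_{uu}\ne0$ for all $u\in S$, and*
$$|M_{uv}M_{vu}|<\eta\,|M_{uu}M_{vv}|\quad\text{for every edge }uv\text{ inside }S .$$
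*Then $|S|\le\Sigma$.*

*Proof.* After rescaling the rows of $X$, we may assume $M_{uu}=1$ on $S$. For $K\subseteq\mathcal L_u$, put $z_u(K)=\sum_{k\in K}X_{uk}Y_{uk}$, so that $z_u(\mathcal L_u)=1$. Call a set $K$ of colors *small* if $1\le|K|<\mu$. For small $K$, call $u\in S$ *$K$-heavy* if $K\subseteq\mathcal L_u$ and $|z_u(K)|\ge\theta$.

1) **Heavy sunflowers are small.** Let $T$ be a set of $K$-heavy vertices whose lists pairwise intersect exactly in $K$. For $u,v\in T$, put
$$N_{uv}=\sum_{k\in K}X_{uk}Y_{vk},\qquad P_{uv}=\frac{N_{uv}N_{vu}}{z_u(K)z_v(K)} .$$
The matrix $P$ has unit diagonal and rank at most $|K|^2<\mu^2$. For $u\ne v$ we have $N_{uv}=M_{uv}$, so $|P_{uv}|<\mu^{-2}$ on edges.

A clique of size $\mu^2$ in $T$ would give a strictly diagonally dominant, hence invertible, submatrix of $P$ of that size. So $T$ contains no such clique. It contains no independent set of size $t+1$ either. The Erdős–Szekeres bound [4] gives $|T|<\binom{\mu^2+t-1}{t}\le(t+1)^{\mu^2}$.

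For each small $K$, fix a maximal such $T$ and put $B(K)=\bigcup_{u\in T}(\mathcal L_u\setminus K)$. Then $|B(K)|\le b$ and $B(K)\cap K=\emptyset$. Moreover,
$$u\text{ is }K\text{-heavy}\ \Longrightarrow\ \mathcal L_u\cap B(K)\neq\emptyset. \tag{3.2}$$
For $u\notin T$ this follows from maximality. For $u\in T$ it follows from $|\mathcal L_u|>|K|$.

2) **Every vertex of $S$ has a large closure.** Fix $u\in S$. Call $C\subseteq\mathcal L_u$ *closed* if $B(K)\cap\mathcal L_u\subseteq C$ for every small $K\subseteq C$. The whole list is closed, and so is any intersection of closed sets. Hence each $k\in\mathcal L_u$ lies in a smallest closed set $\operatorname{cl}_u(k)$.

If $C$ is small and closed, then $B(C)\cap\mathcal L_u\subseteq B(C)\cap C=\emptyset$. By (3.2), $|z_u(C)|<\theta$.

Suppose that every $\operatorname{cl}_u(k)$ is small. Partition $\mathcal L_u$ into classes of colors with the same closure. A closure of size $j$ is the union of its own class and at most $j-1$ classes with strictly smaller closures. By induction on $j$, its own class $C_0$ satisfies
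$$|z_u(C_0)|<\theta+(j-1)(j-1)!\,\theta\le j!\,\theta .$$
Summing over at most $t$ classes gives $1=|z_u(\mathcal L_u)|<t\,\mu!\,\theta=1$, a contradiction. So some $\operatorname{cl}_u(k)$ has at least $\mu$ elements.

3) **Counting.** The set $\operatorname{cl}_u(k)$ is obtained from $\{k\}$ by repeatedly adding one element of some $B(K)$, where $K$ is a small subset of the current set. By step 2, for each $u\in S$ one such process passes through a subset of $\mathcal L_u$ of size $\mu$. That subset determines $u$. The sets $B(K)$ do not depend on $u$, so at most $tq(2^\mu b)^{\mu-1}$ sets of size $\mu$ can be reached. Hence $|S|\le\Sigma$. ∎

### 3.3. Proof of Theorem 2.1, part 2

Suppose that $G$ has a proper coloring $\phi:V\to\{0,\dots,t-1\}$. Let row $u$ of $X=Y$ be the indicator of the color $(\phi(u),f_u(\phi(u)))$. The product equals one on the diagonal and zero on the edges, so the instance is exact.

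Suppose that $\alpha(G)\le t$, and let $M=XY^\top$ be feasible for $(I,J)$. Put $z_u=|M_{uu}|$ and $Z=\sum_uz_u$. On the vertices with $z_u>0$, let $G'$ be the graph formed by the edges of $G$ with $|M_{uv}M_{vu}|\ge\eta z_uz_v$. Lemma 3.1 says that $\alpha(G')\le\Sigma$. By (3.1), the masked loss is at least
$$
n-2Z+\sum_uz_u^2+2\eta\sum_{uv\in E(G')}z_uz_v\ \ge\ n-2Z+\frac{\eta Z^2}{\Sigma}\ \ge\ n-\frac\Sigma\eta .
$$
Finally, $\Sigma/\eta=O(q\,t^{\mu^3+\mu+3})=O(n^{3\epsilon/4})$, which is at most $n^\epsilon$ for large $n$. ∎

## 4. Hard instances for the absolute error

The target matrix must now consist almost entirely of ones. We use many copies of a coloring instance, and we enlarge each entry of a copy to a $\Delta\times\Delta$ block. The diagonal blocks tile most of the matrix. The blocks of non-adjacent pairs are sent to a small masked region.

The edge blocks outnumber the diagonal ones, so they must be superimposed in a second small region. The key point, Lemma 4.3, is that randomly superimposed rank-one blocks cannot hide each other.

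### 4.1. A robust list coloring problem

**Lemma 4.1.** *For every $\delta>0$ there is $t$ such that, for every $\Lambda>0$, the following problem is NP-hard for some $d$. The input is a graph $G=(V,E)$ on $N$ vertices of maximum degree at most $d$, with lists $\mathcal L_u$ of $t$ colors. Adjacent vertices share exactly one color. One must distinguish two cases:*

- *YES: $G$ has a proper coloring from the lists.*
- *NO: for every $S\subseteq V$, every coloring of $S$ from the lists has at least $\Lambda(|S|-2\delta N)$ monochromatic edges.*

*Proof.* Take an instance of Theorem 2.5 and form its conflict graph $H$, as in [7]. A vertex $(e,o)\in\mathcal E\times\mathbb Z_t$ of $H$ gives the labels $o$ and $\pi_e(o)$ to the ends of $e$. Two vertices are adjacent if they give different labels to a common end. In the YES case, $H$ has an independent set $\{(e,o(e)):e\in\mathcal E\}$. In the NO case, $\alpha(H)\le\delta|\mathcal E|$.

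Put $\omega=\delta/t$. Fix a prime $Q\ge t$ with $\omega Q\ge2$ and $\omega^2Q/2\ge\Lambda$. The vertices of $G$ are the triples $(e,\sigma,f)$, where $e\in\mathcal E$, $\sigma\in\mathbb Z_t$, and $f$ is an affine function on $\mathbb F_Q$. Thus $N=tQ^2|\mathcal E|$.

The list of $(e,\sigma,f)$ is $\{(i,f(i)):0\le i<t\}$. At this vertex, the color $(i,f(i))$ *represents* the vertex $(e,i+\sigma)$ of $H$. Vertices with different functions share at most one color. Join two such vertices if they share a color and it represents adjacent vertices of $H$ at them. The degree is at most $d=2d_0tQ^2$.

In the YES case, give $(e,\sigma,f)$ the color that represents $(e,o(e))$. This coloring is proper.

In the NO case, consider a coloring of $S$. Given a color $k$ and a vertex $h$ of $H$, there are exactly $Q$ vertices of $G$ at which $k$ represents $h$, and their functions are distinct. Call $(k,h)$ *rich* if at least $\omega Q$ of them lie in $S$ and receive the color $k$.

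There are $t^2Q|\mathcal E|$ pairs $(k,h)$. Those that are not rich account for at most $\omega tN=\delta N$ vertices of $S$. So at least $(|S|-\delta N)/Q$ pairs are rich.

Any $j$ vertices of $H$ span at least $j-\alpha(H)$ edges. Summing over the $tQ$ colors, there are at least $(|S|-2\delta N)/Q$ pairs $(k,hh')$ where $hh'$ is an edge of $H$ and both $(k,h)$ and $(k,h')$ are rich. Each gives at least $\omega Q(\omega Q-1)\ge\omega^2Q^2/2$ monochromatic edges of $G$, and different pairs give different edges. ∎

Taking disjoint copies preserves both cases, so we may assume that $N$ exceeds any given constant.

### 4.2. Stable families of blocks

Fix integers $t$ and $\Delta\le p$, and $\beta\in(0,1)$ such that $\beta\Delta$ is an integer. A *block* is a set $R\times C\subseteq[p]^2$ with $|R|=|C|=\Delta$. A *trimming* $\hat x$ of $x\in\mathbb R^R$ is obtained by setting to zero a set of at most $t\beta\Delta$ coordinates that includes $\beta\Delta$ coordinates of largest modulus.

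**Definition 4.2 (Stable family).** A family of blocks $(R_g\times C_g)_{g\in\mathcal G}$ is *stable* if, for all $x_g\in\mathbb R^{R_g}$ and $y_g\in\mathbb R^{C_g}$, all trimmings of these vectors, and all $\mathcal B\subseteq\mathcal G$,
$$
\sum_{g\in\mathcal B}|\operatorname{sum}(\hat x_g)\operatorname{sum}(\hat y_g)|\ \le\ 2\big(\Delta\sqrt{|\mathcal B|}+p\big)\,\Big\|\sum_{g\in\mathcal G}x_gy_g^\top\Big\|. \tag{4.1}
$$

Every subfamily of a stable family is stable, as one sees by setting some vectors to zero. The constant in (4.1) does not depend on how many blocks cover an entry.

**Lemma 4.3.** *Let $D,t\ge1$ be integers and let $\eta,\beta_0\in(0,1)$. There exist $\beta\le\beta_0$, $\Delta$, and a multiple $p$ of $\Delta$ with the following property. Put $\Gamma=Dp^2/\Delta^2$. A family of at most $\Gamma$ independent uniformly random blocks can be made stable by deleting, in expectation, at most $\eta\Gamma$ blocks.*

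The proof is given in Appendix A.

### 4.3. Placing copies of a graph

Call $(u,v)\in V^2$ *idle* if $u\ne v$ and $uv\notin E$.

**Lemma 4.4.** *Fix $d$ and $q\geq 2$, and put $s=4^{2d+2}$. Let $G$ have $N\ge2$ vertices and maximum degree at most $d$. One can construct in polynomial time a set $\mathcal A$ of size $P$, sets $\mathcal F,\mathcal H\subseteq\mathcal A^2$, and a list of pairs $(a,b)$ of injections $V\to\mathcal A$, called placements, such that:*

1) *$|\mathcal F|\le2sP^2/q$ and $|\mathcal H|\le(d+1)P^2/q$.*

2) *For every placement, $(a(u),b(v))$ lies in $\mathcal F$ if $(u,v)$ is idle, and in $\mathcal H$ if $uv\in E$.*

3) *For a uniformly random placement from the list, each $(a(u),b(u))$ is uniform on $\mathcal A^2$.*

4) *For such a placement and $uv\in E$, the pair $(a(u),b(v))$ lies in $\mathcal F$ with probability at most $2s/q$. It takes each value with probability at most $q/P^2$. Conditionally on this pair, each of $b(u)$ and $a(v)$ takes each value with probability at most $1/(N-1)$.*

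*Proof.* Put $h=\lceil\log_2N\rceil$. The fraction of words in $[s]^h$ that agree with a given word in at least $h/(2d+2)$ places is at most $2^hs^{-h/(2d+2)}=2^{-h}$. So a greedy search finds words $w_u\in[s]^h$, for $u\in V$, that pairwise agree in fewer than $h/(2d+2)$ places.

We define two families of rectangles $S\times T\subseteq V^2$.

- For $(i,y)\in[h]\times[s]$, let $S=\{u:w_u(i)=y\}$. Let $T$ consist of the vertices $v$ such that neither $v$ nor any neighbor of $v$ lies in $S$. These $hs$ rectangles contain only idle pairs, and each idle pair lies in at least $h/2$ of them.
- Color $G$ properly with $d+1$ colors. For each color, let $S$ be its class and $T=V\setminus S$. These rectangles contain no pair $(u,u)$, and each adjacent pair lies in exactly one of them.

Choose a prime $N'\in[N,2N]$ and identify $V$ with a subset of $\mathbb F_{N'}$. Let
$$\mathcal A=[q]^{hs}\times[q]^{d+1}\times\mathbb F_{N'},$$
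with one coordinate in $[q]$ for each rectangle. Let $\mathcal F$ consist of the pairs that agree in at least $h/2$ coordinates of the first group. Let $\mathcal H$ consist of the pairs that agree in some coordinate of the second group. Markov's inequality gives 1).

A placement is specified by a triple $(\omega,\omega',\omega'')\in[q]^3$ for each rectangle $S\times T$, together with $\lambda,\lambda'\in\mathbb F_{N'}\setminus\{0\}$ and $\zeta,\zeta'\in\mathbb F_{N'}$. In the coordinate of $S\times T$:

- $a(u)$ equals $\omega$ if $u\in S$, and $\omega'$ otherwise;
- $b(v)$ equals $\omega$ if $v\in T$, and $\omega''$ otherwise.

The last coordinates of $a(u)$ and $b(v)$ are $\lambda u+\zeta$ and $\lambda'v+\zeta'$, which makes both maps injective. Since $h=O(\log N)$, there are polynomially many placements.

For a random placement, the coordinates of the pair $(a(u),b(v))$ are independent. The coordinate of $S\times T$ is uniform on the diagonal of $[q]^2$ if $(u,v)\in S\times T$, and uniform on $[q]^2$ otherwise. The last coordinate is uniform on $\mathbb F_{N'}^2$. This gives 2), 3) and the first two claims of 4). Finally, $\lambda$ and $\lambda'$ remain uniform conditionally on $(a(u),b(v))$, which gives the last claim. ∎

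### 4.4. Proof of Theorem 2.1, part 1

It suffices to prove the result with $3\epsilon$ in place of $\epsilon$, for $\epsilon<1/3$. We choose the constants in the following order.

- Put $\delta=\epsilon^3/2048$, and take $t$ from Lemma 4.1.
- Put $\theta=\epsilon/(8t)$ and $\Lambda=2^{16}/(\epsilon\theta)^2$. Take $d$ from Lemma 4.1, and put $s=4^{2d+2}$.
- Choose integers $q$, then $D$, with $(2s+1)(d+1)/q\le\epsilon/6$ and $qd^2/D\le\epsilon/6$.
- Take $\beta,\Delta,p,\Gamma$ from Lemma 4.3, with $\eta=\epsilon/D$ and $\beta_0=\epsilon^2/(128t)$.

Let $G$ be an instance of Lemma 4.1 with $2d\Gamma/(N-1)\le\epsilon/6$, and apply Lemma 4.4 to it. The rows and the columns of our matrix are indexed by $\mathcal A\times[p]$, so $n=Pp$. Each element of $\mathcal A^2$ designates a $p\times p$ submatrix, called a *cell*. Put
$$\Gamma_0=p^2/\Delta^2,\qquad \mathcal N=\Gamma_0P^2=n^2/\Delta^2 .$$

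**Step 1: selecting copies.** We choose placements $(a_c,b_c)$ and sets $V_c\subseteq V$ for $c=1,2,\dots$ in turn.

- A *node* is a pair $(c,u)$ with $u\in V_c$. Its *home* is the cell $(a_c(u),b_c(u))$.
- An *arc* is a triple $(c,u,v)$ with $u,v\in V_c$ and $uv\in E$. Its cell is $(a_c(u),b_c(v))$.

We maintain three conditions:

- **(C1)** Homes lie outside $\mathcal F\cup\mathcal H$, and each cell is the home of at most $\Gamma_0$ nodes.
- **(C2)** Arcs lie outside $\mathcal F$, and each cell contains at most $\Gamma$ arcs.
- **(C3)** Distinct arcs $(c,u,v)$ and $(c',u',v')$ in the same cell satisfy $b_c(u)\ne b_{c'}(u')$ and $a_c(v)\ne a_{c'}(v')$.

Given a new placement $(a_c,b_c)$, put $u$ in $V_c$ if the node $(c,u)$, and the triple $(c,u,v)$ for each neighbor $v$, can each be added to the earlier nodes and arcs without violating these conditions. By injectivity, the new nodes and arcs occupy distinct cells, so they can all be added together.

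Suppose that there are fewer than $(1-\epsilon)\mathcal N$ nodes. Then at most $(1-\epsilon)P^2$ cells are the home of $\Gamma_0$ nodes. At most $d\mathcal N/\Gamma=dP^2/D$ cells contain $\Gamma$ arcs. By Lemma 4.4, a random placement rejects a given vertex with probability at most
$$
1-\epsilon+\frac{2s+d+1}{q}+d\Big(\frac{2s}{q}+\frac{qd}{D}+\frac{2\Gamma}{N-1}\Big)\le1-\frac\epsilon2 .
$$
Exhaustive search therefore finds a placement with $|V_c|\ge\epsilon N/2$. We repeat until there are at least $(1-\epsilon)\mathcal N$ nodes. By (C1) there are never more than $\mathcal N$ nodes, so we use at most $2\mathcal N/(\epsilon N)$ copies.

**Step 2: assigning blocks.** In each cell, take an ordered partition of the rows and an ordered partition of the columns into sets of size $\Delta$. Their products are $\Gamma_0$ numbered *tiles*. Give distinct tile numbers, fixed in advance, to the nodes with this home. Let $R_{c,u}\times C_{c,u}$ be the tile of the node $(c,u)$. The *block* of the arc $(c,u,v)$ is $R_{c,u}\times C_{c,v}$, and it lies in the cell of that arc.

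Choose all these partitions independently and uniformly. By (C3), the arcs in one cell take their row sets from distinct homes, and their column sets from distinct homes. Their blocks are thus independent and uniform. By Lemma 4.3, the expected number of arcs that must be deleted to make the family in every cell stable is at most $\eta\Gamma P^2=\epsilon\mathcal N$.

This choice can be made deterministically. There are only boundedly many families of at most $\Gamma$ blocks in $[p]^2$. A smallest deletion set for each can therefore be stored in a table that depends only on $\epsilon$. The number of deletions in a cell depends on at most $2\Gamma$ partitions, each with boundedly many values. The method of conditional expectations then finds, in polynomial time, partitions requiring at most $\epsilon\mathcal N$ deletions.

For each deleted arc $(c,u,v)$, remove $u$ from $V_c$. At least $(1-2\epsilon)\mathcal N$ nodes remain, and the blocks of the remaining arcs form a stable family in every cell.

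**Step 3: the instance.** Let $A$ be the indicator of the union of the tiles of the remaining nodes. Then
$$\|A\|^2\ge(1-2\epsilon)n^2 .$$
The factors have one column for each pair $(c,k)$, where $k$ is a color. Its support in $I$ is the union of the sets $R_{c,u}$ over $u\in V_c$ with $k\in\mathcal L_u$. Its support in $J$ is the union of the corresponding sets $C_{c,u}$. Finally, use Lemma 2.3 to mask the set $F$ of all entries in the cells of $\mathcal F$. The matrix $A$ vanishes on $F$.

For a pair $(X,Y)$ feasible for $(I,J)$, let $x^k_{c,u}$ and $y^k_{c,u}$ be the restrictions of the columns $(c,k)$ to $R_{c,u}$ and $C_{c,u}$. Put $M=(XY^\top)\odot\bar F$, so that the masked loss is $\|A-M\|^2$. Idle pairs contribute only inside $F$, arcs lie in $\mathcal H$, and homes avoid $\mathcal F\cup\mathcal H$. Hence:

- on the tile of a node $(c,u)$, $M$ equals $\sum_{k\in\mathcal L_u}x^k_{c,u}(y^k_{c,u})^\top$;
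- on a cell of $\mathcal H\setminus\mathcal F$, $M$ is the sum of $x^k_{c,u}(y^k_{c,v})^\top$ over its arcs $(c,u,v)$, where $k$ is the color shared by $u$ and $v$;
- elsewhere, $M$ vanishes.

**Step 4: the YES case.** Take a proper list coloring of $G$. Let $x^k_{c,u}$ and $y^k_{c,u}$ be all-ones vectors if $k$ is the color of $u$, and zero otherwise. Then $M=A$, so the instance is exact.

**Step 5: the NO case.** Suppose that $\|A-M\|^2\le\|A\|^2-\epsilon n^2$. Since $\|A\|\le n$, this implies
$$\|M\|\le2n,\qquad \langle A,M\rangle\ge\epsilon n^2/2 .$$

For each node $(c,u)$ and each $k\in\mathcal L_u$, mark $\beta\Delta$ coordinates of largest modulus of $x^k_{c,u}$. Then set all the marked coordinates to zero in all $t$ vectors $x^k_{c,u}$. Do the same for the vectors $y^k_{c,u}$. This defines trimmings. Let $\bar x^k_{c,u}$ and $\bar y^k_{c,u}$ be their sums divided by $\Delta$, and put
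$$z_{c,u}=\sum_{k\in\mathcal L_u}\bar x^k_{c,u}\,\bar y^k_{c,u}.$$
Thus $\Delta^2z_{c,u}$ is the sum of $M$ over the unmarked rows and columns of the tile. In total, at most $2t\beta n^2\le\epsilon^2n^2/64$ entries of the tiles are left out. The Cauchy–Schwarz inequality gives
$$\sum z_{c,u}\ge\frac{\epsilon\mathcal N}{4},\qquad \sum z_{c,u}^2\le\frac{\|M\|^2}{\Delta^2}\le4\mathcal N .$$
Let $S$ be the set of nodes with $z_{c,u}\ge\epsilon/8$. These contribute at least $\epsilon\mathcal N/8$ to the first sum. By Cauchy–Schwarz again, $|S|\ge\epsilon^2\mathcal N/256$.

Give each node of $S$ a color $k$ with $\bar x^k_{c,u}\bar y^k_{c,u}\ge\theta$. Apply the NO property of Lemma 4.1 in each copy. The total number of monochromatic edges is at least
$$
\Lambda\Big(|S|-2\delta N\cdot\frac{2\mathcal N}{\epsilon N}\Big)\ge\frac{\Lambda\epsilon^2}{512}\,\mathcal N=\frac{128}{\theta^2}\,\mathcal N .
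$$
If $uv$ is monochromatic of color $k$ in copy $c$, then
$$(\bar x^k_{c,u}\bar y^k_{c,v})(\bar x^k_{c,v}\bar y^k_{c,u})\ge\theta^2 .$$
So one of its two arcs, say $(c,u,v)$, satisfies $|\bar x^k_{c,u}\bar y^k_{c,v}|\ge\theta$. We obtain a set of $\kappa\mathcal N$ such arcs, with $\kappa\ge128/\theta^2>1$.

Apply (4.1) to these arcs in each cell, and sum over at most $P^2$ cells using Cauchy–Schwarz:
$$
\kappa\theta n^2=\kappa\mathcal N\theta\Delta^2\le2\big(\Delta\sqrt{\kappa\mathcal N}+Pp\big)\|M\|\le4(\sqrt\kappa+1)\,n^2\le8\sqrt\kappa\,n^2 .
$$
Hence $\kappa\le64/\theta^2$, a contradiction. We conclude that $L^\star\ge\|A\|^2-\epsilon n^2\ge(1-3\epsilon)n^2$. ∎

## 5. Conclusion

Unless P = NP, no polynomial algorithm for (FSMF) improves on the trivial accuracy $mn$ by a constant factor, even when an exact factorization exists. For the relative error, fitting one row is optimal up to a factor $n^\epsilon$ in the explained fraction of $\|A\|^2$. Useful worst-case guarantees must therefore rely on further structure, as in [12, 13].

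Our reductions use an inner dimension $r$ that grows with $n$, so they do not address fixed $r$. We also leave open how fast $\epsilon$ may tend to zero with $n$ in part 1 of Theorem 2.1.

## Appendix A. Proof of Lemma 4.3

Since stability passes to subfamilies, we may assume that there are exactly $\Gamma$ blocks. Let $Q_g$ be the indicator matrix of block $g$. Put $\nu=\sum_gQ_g$ and $\rho=\Delta^2/p^2$, so that $\Gamma\rho=D$. For a $p\times p$ matrix $\Psi$, let $\Psi[g]$ be its submatrix on block $g$.

We will test the sum in (4.1) against the matrices
$$\Psi_w=\sum_gw_g(Q_g-\rho\mathbf 1),\qquad w\in\{0,\pm1\}^\Gamma .$$
The entries of $\Psi_w$ sum to zero, and $|(\Psi_w)_{ij}|\le\nu_{ij}+D$.

### A.1. Choice of the constants

Each $\nu_{ij}$ is binomial with mean $D$, so its sixth moment is bounded in terms of $D$. By Markov's inequality, there is $K=K(D,\eta)$ such that, with probability at least $1-\eta/4$,
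$$\sum_{i,j}(\nu_{ij}+D)^6\le Kp^2. \tag{A.1}$$
Put $c_D=\sqrt{2\mathrm e^D}$. Choose a rational $\beta\in(0,\beta_0]$ and $\tau\in(0,1)$ so small that, with $\gamma=8(\tau D+\sqrt{\tau DK})$,
$$(1+c_D)(2t\beta DK)^{1/4}\le\tfrac14,\qquad \sqrt{\gamma D}\le\tfrac14,\qquad c_D\sqrt\gamma\le\tfrac14. \tag{A.2}$$
Next, choose $\Delta$ so large that $\beta\Delta$ is an integer and, with $\xi=28D^2K/(\tau^2\Delta)$,
$$\xi^\tau<\tfrac16,\qquad 4^\Delta\exp\big(-\mathrm e^{-D}\beta^2\Delta^2/8\big)\le\eta/8. \tag{A.3}$$
Finally, $p$ is a large multiple of $\Delta$. The notation $o(1)$ refers to $p\to\infty$.

### A.2. The test matrices are almost constant on blocks

1) **Operator norm.** Let $U$ and $V$ be the $p\times\Gamma$ matrices whose columns are the indicators of the sets $R_g$ and $C_g$. Put $B=(\Delta/p)\mathbf 1_{p\times\Gamma}$, $U_0=U-B$ and $V_0=V-B$. The columns $u$ of $U_0$ are independent, with $\|u\|^2\le\Delta$ and $\mathbb E\,uu^\top\preceq(\Delta/p)\mathbf I_p$.

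We use the matrix Chernoff bound [19]. Suppose that independent positive semidefinite $p\times p$ matrices have operator norm at most $R$, and that their expected sum has operator norm at most $m$. Then their sum has operator norm above $2m$ with probability at most $p(\mathrm e/4)^{m/R}$.

Take $m=Dp/\Delta$ and $R=\Delta$. With probability $1-o(1)$, both $\|U_0\|_{\rm op}^2$ and $\|V_0\|_{\rm op}^2$ are at most $2Dp/\Delta$. We also have $\|B\|_{\rm op}^2=Dp$. With $W=\operatorname{diag}(w)$,
$$\Psi_w=U_0WV_0^\top+U_0WB^\top+BWV_0^\top .$$
It follows that $\|\Psi_w\|_{\rm op}\le5Dp/\sqrt\Delta$ for all $w$.

Call $\Psi$ *tame* if $\|\Psi\|_{\rm op}\le5Dp/\sqrt\Delta$ and both $\sum\Psi_{ij}^2$ and $\sum\Psi_{ij}^4$ are at most $Kp^2$. On the event just described, together with (A.1), every $\Psi_w$ is tame.

2) **One random block.** Fix a tame $\Psi$ and take a random block $g$. We have
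$$\Pr(i,i'\in R_g)=\pi_2+\pi_1\,1_{i=i'},\qquad 0\le\pi_2\le\Delta^2/p^2,\quad 0\le\pi_1\le\Delta/p,$$
and the same holds for $C_g$. Expanding the trace, and applying Cauchy–Schwarz to the two mixed terms, we get
$$
\mathbb E\|\Psi[g]\|_{\rm op}^4\le\mathbb E\operatorname{tr}\big((\Psi[g]\Psi[g]^\top)^2\big)\le\frac{\Delta^4}{p^4}\|\Psi\|_{\rm op}^2\|\Psi\|^2+\frac{3\Delta^3}{p^2}\sum_{i,j}\Psi_{ij}^4\le28D^2K\Delta^3 .
$$
Hence $\|\Psi[g]\|_{\rm op}^2>\tau\Delta^2$ with probability at most $\xi$.

3) **Union bound.** Fix $w$. Call $g$ *exceptional* if $w_g=0$ and $\|\Psi_w[g]\|_{\rm op}^2>\tau\Delta^2$. The blocks with $w_g=0$ are independent of each other and of $\Psi_w$. So the probability that $\Psi_w$ is tame and at least $\tau\Gamma$ blocks are exceptional is at most $2^\Gamma\xi^{\tau\Gamma}$. Summing over $w$ gives $(6\xi^\tau)^\Gamma=o(1)$.

Thus, with probability at least $1-\eta/4-o(1)$, inequality (A.1) holds and every $w$ has fewer than $\tau\Gamma$ exceptional blocks. Call this event $\Omega$.

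On $\Omega$, the exceptional blocks have total area at most $\tau Dp^2$. By Cauchy–Schwarz and (A.1), the sum of $\|\Psi_w[g]\|^2$ over them is at most $\sqrt{\tau DK}\,p^2$. The other blocks with $w_g=0$ have $\|\Psi_w[g]\|_{\rm op}^2\le\tau\Delta^2$. Therefore
$$\sum_{g:\,w_g=0}\|\Psi_w[g]\|_{\rm op}^2\le\gamma p^2/8\qquad\text{for all }w. \tag{A.4}$$

4) **Decoupling.** Fix blocks for which $\Omega$ holds, and fix $w$. Write
$$\Psi_w[g]=(1-\rho)w_g\mathbf 1+E_g,$$
where $E_g$ collects the terms $g'\ne g$. Let $O$ be a uniformly random subset of $[\Gamma]$, and let $w'$ be $w$ with its coordinates in $O$ set to zero. Then $E_g=2\,\mathbb E\big[\Psi_{w'}[g]\mid g\in O\big]$. Jensen's inequality gives
$$\|E_g\|_{\rm op}^2\le8\,\mathbb E\big[1_{g\in O}\,\|\Psi_{w'}[g]\|_{\rm op}^2\big].$$
Summing over $g$ and applying (A.4) to $w'$, we obtain
$$\sum_g\|E_g\|_{\rm op}^2\le\gamma p^2. \tag{A.5}$$

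### A.3. Entries covered only once

An entry is *private* if $\nu_{ij}=1$. Call block $g$ *good* if, for all $S\subseteq R_g$ and $T\subseteq C_g$ of size at least $\beta\Delta$, the set $S\times T$ contains at least $\frac12\mathrm e^{-D}|S||T|$ private entries.

Condition on block $g$. Any other block covers a given entry of $g$ with probability $\rho$. It covers two or more entries of $g$ with probability $O(p^{-3})$. There are $D/\rho-1$ other blocks. Hence the $\Delta^2$ numbers $\nu_{ij}-1$ on block $g$ converge in distribution to independent Poisson variables of mean $D$.

In this limit, the entries of $g$ are private independently, each with probability $\mathrm e^{-D}$. The scalar Chernoff bound, a union bound over $(S,T)$, and (A.3) show that $g$ fails to be good with probability at most $\eta/8+o(1)$.

If $\Omega$ fails, delete all blocks. Otherwise, delete the blocks that are not good. For large $p$, the expected number of deletions is at most $\eta\Gamma$.

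### A.4. The remaining family is stable

We may assume that $\Omega$ holds. Take vectors $x_g,y_g$ and their trimmings for the remaining blocks, and set the vectors of the deleted blocks to zero. Put
$$M=\sum_gx_gy_g^\top,\qquad \hat M=\sum_g\hat x_g\hat y_g^\top .$$

1) **The trimmed terms are controlled by $M$.** For a good block $g$, define
$$x_i^\circ=\min\big(|x_{g,i}|,\|\hat x_g\|_\infty\big),\qquad y_j^\circ=\min\big(|y_{g,j}|,\|\hat y_g\|_\infty\big).$$
By the definition of a trimming, every nonempty set $\{i:(x^\circ_i)^2>\lambda\}$, with $\lambda>0$, has at least $\beta\Delta$ elements. The same holds for $y^\circ$. Apply goodness to the products of these level sets and integrate over both levels. With sums running over the private entries of block $g$, this gives
$$
\sum M_{ij}^2\ \ge\ \sum(x_i^\circ y_j^\circ)^2\ \ge\ \tfrac12\mathrm e^{-D}\|x^\circ\|^2\|y^\circ\|^2\ \ge\ \tfrac12\mathrm e^{-D}\|\hat x_g\|^2\|\hat y_g\|^2 .
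$$
Different blocks have disjoint sets of private entries, so
$$\sum_g\|\hat x_g\|^2\|\hat y_g\|^2\le c_D^2\|M\|^2. \tag{A.6}$$

2) **Trimming barely changes the tests.** Let $Z$ be the set of entries that lie in a trimmed row or column of some remaining block. Then $|Z|\le2t\beta Dp^2$, and $M=\hat M$ outside $Z$. By Cauchy–Schwarz and (A.6),
$$
|\langle\Psi_w\odot Z,M\rangle|\le\Big(\sum_Z(\nu_{ij}+D)^2\Big)^{1/2}\|M\|,\qquad
|\langle\Psi_w\odot Z,\hat M\rangle|\le\Big(\sum_Z\nu_{ij}(\nu_{ij}+D)^2\Big)^{1/2}c_D\|M\| .
$$
By (A.1), both sums over $Z$ are at most $(|Z|Kp^2)^{1/2}$. Using (A.2), we get
$$|\langle\Psi_w,M-\hat M\rangle|\le\tfrac14\,p\,\|M\|. \tag{A.7}$$

3) **Conclusion.** Given $\mathcal B$, let $w_g$ be the sign of $\operatorname{sum}(\hat x_g)\operatorname{sum}(\hat y_g)$ for $g\in\mathcal B$, and zero otherwise. The entries of $\Psi_w$ sum to zero, so (A.5) and (A.2) give
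$$
\|\Psi_w\|^2=\sum_gw_g\langle\Psi_w,Q_g\rangle\le|\mathcal B|\Delta^2+\Delta\sum_g\|E_g\|_{\rm op}\le|\mathcal B|\Delta^2+\sqrt{\gamma D}\,p^2\le|\mathcal B|\Delta^2+\frac{p^2}4 .
$$
By (A.5), (A.6) and (A.2), we also have $\sum_g|\hat x_g^\top E_g\hat y_g|\le\frac14p\|M\|$. Combining these bounds with (A.7),
$$
(1-\rho)\sum_{g\in\mathcal B}|\operatorname{sum}(\hat x_g)\operatorname{sum}(\hat y_g)|
=\langle\Psi_w,\hat M\rangle-\sum_g\hat x_g^\top E_g\hat y_g
\le\Big(\Delta\sqrt{|\mathcal B|}+\frac p2+\frac p4+\frac p4\Big)\|M\| .
$$
Since $\rho\le1/2$ for large $p$, this proves (4.1). ∎
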